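# The Poincaré–Steklov map of the MIT bag model from an exact plane-wave formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhellal, Bruneau and Zreik showed that the Poincaré–Steklov map of the MIT bag model is a pseudodifferential operator, and that for large mass $m$ it can be approximated to any order by $1/m$-pseudodifferential operators. We give one short proof of both results. Expanding the fundamental solution in plane waves along a plane that contains the chord between two boundary points gives an exact amplitude for the Cauchy integral. A single elliptic inversion on the boundary then finishes the proof. The map itself is shown to be semiclassical, uniformly for spectral parameters of size comparable to $m$ away from the free spectrum. We also give short proofs of the associated Krein formula and of the correct rates in the infinite mass limit.

## 1. The theorem and earlier work

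### Setting

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices. They are Hermitian, anticommute, and have square $I$. For $m>0$, the operator $D_m=-i\alpha\cdot\nabla+m\beta$ on $\mathbb R^3$ has resolvent set
$$\rho(D_m)=\{z\in\mathbb C:\ m^2-z^2\notin(-\infty,0]\}.$$

Let $\Omega\subset\mathbb R^3$ be a bounded or unbounded open set with compact smooth boundary $\Sigma$ and outward unit normal $n$. Functions take values in $\mathbb C^4$, and $u,v$ denote the traces on $\Sigma$ of $U,V$. We identify covectors on $\Sigma$ with tangent vectors $\eta\perp n$, and set
$$\nu=\alpha\cdot n,\qquad B=-i\beta\nu,\qquad P_\pm=\tfrac12(I\pm B),\qquad \tau=i(\alpha\cdot\eta)\nu .$$
Both $\nu$ and $\tau$ anticommute with $B$, so they interchange the ranges of the orthogonal projections $P_\pm$. Also $\tau^2=|\eta|^2$.

The matrix $\tau$ is the principal symbol of the extrinsic Dirac operator $D_\Sigma=-\nu\,\alpha\cdot\nabla_\Sigma+\frac12\operatorname{div}_\Sigma n$. In the notation of [BBZ], $\tau=S\cdot(\eta\wedge n)$.

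For $U,V\in H^1(\Omega)$, Green's formula is
$$\langle D_mU,V\rangle-\langle U,D_mV\rangle=\langle-i\nu u,v\rangle_\Sigma .\tag{1}$$
Taking $V=\beta U$ gives
$$2\operatorname{Re}\langle D_mU,\beta U\rangle=2m\|U\|^2+\|P_+u\|_\Sigma^2-\|P_-u\|_\Sigma^2 .\tag{2}$$

The MIT bag operator $H_m$ is $D_m$ on the domain $\{U\in H^1(\Omega):P_-u=0\}$. It is self-adjoint [OV, BHM], and this is the only fact about it that we quote. By (2), $\|H_mU\|\ge m\|U\|$, so $\rho(D_m)\subset\rho(H_m)$.

For $z\in\rho(H_m)$ and $g\in H^{1/2}(\Sigma)$, the problem
$$(D_m-z)U=0\ \text{ in }\Omega,\qquad P_-u=P_-g$$
has a unique solution $U=Eg\in H^1(\Omega)$. It equals $V-(H_m-z)^{-1}(D_m-z)V$ for any $H^1$ extension $V$ of $g$. The **Poincaré–Steklov map** $A=A(z)$ is defined by
$$Ag=P_+u .$$
It is bounded on $H^{1/2}(\Sigma)$, and $A=P_+AP_-$.

Write $\Psi^d$ and $\Psi_h^d$ for the ordinary and the semiclassical pseudodifferential operators of order $d$ on $\Sigma$.

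**Theorem 1.**

**(a)** *Fix $m>0$ and $z\in\rho(H_m)$. Then $A$ is a classical pseudodifferential operator of order $0$ with principal symbol $|\eta|^{-1}\tau P_-$. Thus*
$$A=D_\Sigma(-\Delta_\Sigma)^{-1/2}P_-\quad\bmod\Psi^{-1}.$$

**(b)** *Let $h=1/m$, and let $\zeta=hz$ range over a compact subset of $\rho(D_1)$. For small $h$ we have $A\in\Psi_h^0$, uniformly in $\zeta$, with principal symbol*
$$\frac{\tau+i\zeta\nu}{\sqrt{|\eta|^2+1-\zeta^2}+1}\,P_- .\tag{3}$$
*In particular, uniformly for $z$ in any bounded subset of $\mathbb C$,*
$$A=\frac{hD_\Sigma}{\sqrt{I-h^2\Delta_\Sigma}+I}\,P_-\quad\bmod h\Psi_h^{-1}.\tag{4}$$

Square roots are principal. The order of the two factors in the fraction in (4) does not matter modulo $h\Psi_h^{-1}$.

### Earlier work

We use the numbering of the arXiv version of [BBZ]. Part (a) is contained in Theorem 4.1 and Remark 5.3 there.

The main semiclassical result of that paper is Theorem 5.1. It states that, for fixed $z$ and every $j\in\mathbb N$, there is $A_j^h\in\Psi_h^0$ of the form (4) such that
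$$\|A-A_j^h\|_{H^{1/2}\to H^{j+3/2-l}}=O(h^{j+1/2+l}),\qquad 0\le l\le j+\tfrac12 .$$
Part (b) implies this with $A_j^h=A$ and zero error.

In [BBZ] the two regimes are treated by different methods. The fixed-mass proof expands a principal value kernel, and uses jump relations and the invertibility of a boundary integral operator. The large-mass proof requires:

- transport equations, solved to all orders in a boundary layer symbol class;
- Sobolev estimates for the resulting Poisson operators;
- higher regularity of $(H_m-z)^{-1}$, with control in $m$;
- an iterated commutator argument away from the diagonal.

The same scheme is used in [Zr]. For related boundary maps on spin manifolds, with no large parameter, Valero [Va] goes through the Dirichlet-to-Neumann map of the squared Dirac operator.

Reduction to the boundary by a Cauchy integral is the method of Calderón and Seeley [Se]. It was applied to the MIT model in [OV]. For boundary calculi with a parameter, see [Gr, Ga]. The substantial step in this general method is to show that boundary values of potentials are pseudodifferential operators. We do not quote that result.

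### What is new

We replace that step by the exact formulas (8)–(9) below. They combine Weyl's plane-wave expansion [We] with Kuranishi's device of writing a difference $X(s)-X(s')$ as a matrix times $s-s'$ (see [GS]). The amplitude is homogeneous in frequency, mass and spectral parameter jointly, so the large-mass statement follows by scaling.

None of the four ingredients listed above is needed, nor are principal values or jump relations. The conclusion is also stronger than the statement in [BBZ], since $A$ itself belongs to $\Psi_h^0$ and $z$ may grow like $m$.

The proof is in Section 3. Section 4 treats the applications made in [BBZ].

## 2. Standard calculus on a closed surface

Put $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. An amplitude $a(s,s',\xi)$, with $s,s',\xi\in\mathbb R^2$, belongs to $S^d$ if
$$|\partial_{s,s'}^\gamma\partial_\xi^\delta a|\le C_{\gamma\delta}\langle\xi\rangle^{d-|\delta|}.$$
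Amplitudes may depend on $h$ and other parameters, with uniform bounds. Set
$$\operatorname{Op}_h(a)v(s)=\frac1{(2\pi)^2}\iint e^{i(s-s')\cdot\xi}a(s,s',h\xi)\,v(s')\,ds'\,d\xi,\qquad \operatorname{Op}=\operatorname{Op}_1 .$$
We use the following textbook facts. See [GS, Sh] for the ordinary calculus, and [Zw, Chapters 9 and 14] and [DZ, Appendix E] for the semiclassical one.

**(P1)** If $a\in S^d$ is compactly supported in $(s,s')$ inside a chart, then $\operatorname{Op}_h(a)\in\Psi_h^d$, with principal symbol $a(s,s,\xi)$. The operator $\operatorname{Op}(a)$ lies in $\Psi^d$ and is classical if $a$ is. Its norm $H^r\to H^{r-d}$ is controlled by finitely many seminorms of $a$. An operator whose kernel is $O(h^\infty)$ in $C^\infty(\Sigma\times\Sigma)$ lies in $h^j\Psi_h^{-j}$ for all $j$.

**(P2)** Both calculi are closed under products and adjoints, and principal symbols multiply. The principal symbol determines an operator of order $d$ modulo $\Psi^{d-1}$, respectively modulo $h\Psi_h^{d-1}$.

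**(P3)** A classical elliptic operator has a classical inverse modulo smoothing operators. If $Q\in\Psi_h^d$ has principal symbol $q$ with $|q^{-1}|\lesssim\langle\eta\rangle^{-d}$, then $Q$ is invertible for small $h$ and $Q^{-1}\in\Psi_h^{-d}$.

In Theorem 1, the next fact serves only to rewrite the symbols in operator notation.

**(P4)** The operator $(-\Delta_\Sigma)^{-1/2}$, taken to be zero on $\ker\Delta_\Sigma$, is classical with principal symbol $|\eta|^{-1}$. The operator
$$G_h=\big(\sqrt{I-h^2\Delta_\Sigma}+I\big)^{-1}$$
lies in $\Psi_h^{-1}$ and has principal symbol $(\langle\eta\rangle+1)^{-1}$.

For completeness we recall why the second statement holds. Write
$$T_h:=(I-h^2\Delta_\Sigma)^{-1/2}=\frac2\pi\int_0^\infty(1+r^2-h^2\Delta_\Sigma)^{-1}\,dr .$$
Apply (P3) with semiclassical parameter $h/\langle r\rangle$. The integrand has local $h$-symbol $(r^2+\langle\eta\rangle^2)^{-1}+hb_r$, where $\partial_s^\gamma\partial_\xi^\delta b_r=O((r+\langle\xi\rangle)^{-3-|\delta|})$. Its kernel is $O((h/\langle r\rangle)^\infty)$ off the diagonal. Integration in $r$ shows that $T_h\in\Psi_h^{-1}$, with principal symbol $\langle\eta\rangle^{-1}$. Finally, $G_h=(I+T_h)^{-1}T_h$.

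## 3. Proof of Theorem 1

**Lemma 2.** *For $z\in\rho(H_m)$ there is an operator $\mathcal C$ on $\Sigma$ with the following properties.*

1. *$\mathcal Cu=u$ whenever $U\in H^1(\Omega)$ and $(D_m-z)U=0$.*
2. *For fixed $m$ and $z$, $\mathcal C$ is classical of order $0$, with principal symbol $\frac12+\frac{\tau}{2|\eta|}$.*
3. *In the regime of Theorem 1(b), $\mathcal C\in\Psi_h^0$ uniformly in $\zeta$, with principal symbol*
$$\frac12+\frac{\tau+i\zeta\nu-B}{2\ell},\qquad \ell=\sqrt{|\eta|^2+1-\zeta^2}.$$

**Proof.** In Steps 1–5 we assume $z\in\rho(D_m)$.

*Step 1: Cauchy's formula.* Put
$$\kappa=\sqrt{m^2-z^2},\qquad Y(x)=\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad \Phi=(D_m+z)Y .$$
Since $(D_m-z)(D_m+z)=-\Delta+\kappa^2$, convolution with $\Phi$ inverts $D_m-z$ on tempered distributions. If $U$ is as in assertion 1, its extension by zero satisfies $(D_m-z)(1_\Omega U)=i\nu u\,d\sigma$, where $d\sigma$ is surface measure. Hence
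$$U(x)=\int_\Sigma\Phi(x-y)\,i\nu(y)u(y)\,d\sigma(y),\qquad x\in\Omega .\tag{5}$$

*Step 2: plane waves.* Let $N$ be any unit vector. For $\eta\in N^\perp$ put
$$\lambda=\sqrt{|\eta|^2+\kappa^2},\qquad k=\eta-i\lambda N .$$
The Fourier transform of $Y$ at $\eta+\theta N$ is $(\theta^2+\lambda^2)^{-1}$. Its inverse transform in $\theta$ is $e^{-\lambda|x\cdot N|}/(2\lambda)$. This gives Weyl's formula
$$Y(x)=\frac1{(2\pi)^2}\int_{N^\perp}e^{ix\cdot k}\,\frac{d\eta}{2\lambda},\qquad x\cdot N<0 .\tag{6}$$
The integrand decays exponentially, so we may apply $D_m+z$ under the integral:
$$\Phi(x)=\frac1{(2\pi)^2}\int_{N^\perp}e^{ix\cdot k}\,\frac{\alpha\cdot k+m\beta+z}{2\lambda}\,d\eta,\qquad x\cdot N<0 .\tag{7}$$
We are free to choose a different $N$ for each $x$.

*Step 3: a plane containing the chord.* Near a point of $\Sigma$, choose orthonormal coordinates in which $\Omega$ lies below the graph $X(s)=(s,\varphi(s))$, with $s$ in a disc. Define
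$$p(s,s')=\int_0^1\nabla\varphi\big(s'+r(s-s')\big)\,dr,\qquad N(s,s')=\frac{(-p,1)}{\sqrt{1+|p|^2}} .$$
Then $N$ is smooth, including on the diagonal, and
$$X(s)-X(s')\perp N(s,s'),\qquad N(s,s)=n(X(s)),\qquad d\sigma=\frac{ds}{N_3(s,s)} .$$

For $\xi\in\mathbb R^2$, let $\eta=\eta(s,s',\xi)$ be the orthogonal projection of $(\xi,0)$ onto $N(s,s')^\perp$. The linear map $\xi\mapsto\eta$ has singular values $1$ and $N_3$. Thus $|\eta|\asymp|\xi|$ and $d\eta=N_3\,d\xi$. Since the chord lies in $N^\perp$,
$$\big(X(s)-X(s')\big)\cdot k=\big(X(s)-X(s')\big)\cdot(\xi,0)=(s-s')\cdot\xi .$$

For $t>0$, the vector $x=X(s)-te_3-X(s')$ satisfies $x\cdot N=-tN_3<0$, so (7) applies. For any $v\in L^2(\Sigma)$ supported in the patch, we obtain the exact identity
$$\int_\Sigma\Phi\big(X(s)-te_3-y\big)\,i\nu(y)v(y)\,d\sigma(y)=\operatorname{Op}\big(e^{-t\omega}c\big)(v\circ X)(s),\tag{8}$$
where $\omega=ik_3=\lambda N_3+i\eta_3$ and
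$$c(s,s',\xi;m,z)=\frac{\alpha\cdot k+m\beta+z}{2\lambda}\;i\nu(X(s'))\;\frac{N_3(s,s')}{N_3(s',s')} .\tag{9}$$
All integrals here converge absolutely.

*Step 4: the boundary limit.* The number $\lambda^2=|\eta|^2+\kappa^2$ stays in a sector $|\arg|\le\pi-\varepsilon$ and has modulus comparable to $\langle\xi\rangle^2$. Hence
$$\lambda^{\pm1}\in S^{\pm1},\qquad c\in S^0,\qquad \omega\in S^1,\qquad \operatorname{Re}\omega\gtrsim\langle\xi\rangle .\tag{10}$$
Since $r^je^{-r}$ is bounded for $r\ge0$, the family $e^{-t\omega}$, $t\ge0$, is bounded in $S^0$. Therefore
$$e^{-t\omega}-1=-\int_0^t\omega e^{-r\omega}\,dr=O(t)\quad\text{in }S^1 .$$
By (P1), the right side of (8) tends to $\operatorname{Op}(c)(v\circ X)$ in $H^{-1}_{\rm loc}$ as $t\downarrow0$.

Take a finite partition of unity $\sum\psi_j=1$ subordinate to graph patches. Choose cutoffs $\tilde\psi_j$ in the same patches, equal to $1$ near $\operatorname{supp}\psi_j$. Let $c_j$ be the amplitude (9) of the $j$-th patch, and define
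$$\mathcal C=\sum_j\big(\psi_j\operatorname{Op}(c_j)\tilde\psi_j+K_j\big),$$
where $K_j$ has the smooth kernel $\psi_j(x)\Phi(x-y)\,i\nu(y)(1-\tilde\psi_j(y))$.

In the $j$-th patch, evaluate (5) at $X(s)-te_3$, multiply by $\psi_j(X(s))$, and split $u=\tilde\psi_ju+(1-\tilde\psi_j)u$. As $t\downarrow0$, the left side tends to $\psi_ju$ in $L^2$, because $U\in H^1$. The right side tends to the $j$-th term of $\mathcal Cu$. Summing over $j$ proves assertion 1.

*Step 5: the symbols.* On the diagonal $s=s'$ we have $N=n$, and $\eta$ is the tangent vector representing the covector $\xi\cdot ds$. Thus
$$c(s,s,\xi)=\frac{(\alpha\cdot\eta-i\lambda\nu+m\beta+z)\,i\nu}{2\lambda}=\frac12+\frac{\tau+iz\nu-mB}{2\lambda}.\tag{11}$$
Expanding $\lambda=|\eta|(1+\kappa^2|\eta|^{-2})^{1/2}$ for large $\xi$ shows that $c$ is classical. With (P1) and (11), this proves assertion 2.

The amplitude (9) is homogeneous of degree $0$ in $(\xi,m,z)$. Therefore
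$$\operatorname{Op}\big(c(\,\cdot\,;m,z)\big)=\operatorname{Op}_h\big(c(\,\cdot\,;1,\zeta)\big).$$
For the parameters $(1,\zeta)$, the bounds (10) are uniform when $\zeta$ lies in a compact subset of $\rho(D_1)$. Also $\operatorname{Re}\kappa=h^{-1}\operatorname{Re}\sqrt{1-\zeta^2}\gtrsim h^{-1}$, so the kernels of the $K_j$ are $O(h^\infty)$ with all derivatives. With (P1) and (11), this proves assertion 3.

*Step 6: the remaining $z$, needed only for part (a).* Let $z\in\rho(H_m)$ be real with $|z|\ge m$. Then $\Omega$ is bounded, since otherwise cut-off plane waves far from $\Sigma$ would put $z$ in the spectrum of $H_m$. So $1_\Omega U$ has compact support, and (5) holds with any fundamental solution.

Define $\kappa$ and $\lambda$ by replacing $m^2-z^2$ with $m^2-z^2+i0$. The function $1/|\lambda|$ is locally integrable in $\eta$. Hence (6) persists by dominated convergence, and (7)–(9) follow as before.

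Split the amplitude in (8) using a smooth compactly supported cutoff $\chi(|\eta|)$, equal to $1$ for $|\eta|\le|\kappa|+1$. Step 4 and the first paragraph of Step 5 apply to the part containing $1-\chi$. In the part containing $\chi$, integrate in the coordinates of $\eta$ relative to a smooth orthonormal frame of $N(s,s')^\perp$. In these coordinates $\lambda$ does not depend on $(s,s')$. The kernel is therefore smooth in $(s,s',t)$ up to $t=0$, and contributes only a smoothing operator to $\mathcal C$. So assertions 1 and 2 hold for these $z$ too. ∎

**Proof of Theorem 1.** The trace of $Eg$ is $u=P_-g+Ag$. Applying $P_+$ to $u=\mathcal Cu$ gives
$$QA=P_+\mathcal CP_-,\qquad Q:=I-P_+\mathcal CP_+ .\tag{12}$$

*(b)* Recall that $\tau$ and $\nu$ interchange the ranges of $P_\pm$, and that $B=P_+-P_-$. By Lemma 2, the principal symbols of $Q$ and $P_+\mathcal CP_-$ are
$$q=P_-+\frac{\ell+1}{2\ell}P_+\qquad\text{and}\qquad\frac{\tau+i\zeta\nu}{2\ell}P_- .$$
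Since $\operatorname{Re}\ell>0$, we have $|q^{-1}|\le2$. By (P2) and (P3), for small $h$,
$$A=Q^{-1}P_+\mathcal CP_-\in\Psi_h^0,$$
with principal symbol (3).

For $\zeta$ near $0$, the $\zeta$-derivative of (3) is bounded in $S^{-1}$. So when $z$ is bounded, replacing $\zeta=hz$ by $0$ changes (3) by an element of $hS^{-1}$. Now (4) follows from (P2) and (P4).

*(a)* The classical principal symbol of $Q$ is $P_-+\frac12P_+$, so $Q$ is elliptic. Applying (P3) to (12) gives
$$A=T+WA,$$
where $T$ is classical with principal symbol $|\eta|^{-1}\tau P_-$ and $W$ is smoothing. It remains to show that $WA$ is smoothing.

Apply (1) to the solutions with parameters $z$ and $\bar z$ and data $g$ and $g'$. This gives
$$\langle\nu A(z)g,g'\rangle_\Sigma=-\langle g,\nu A(\bar z)g'\rangle_\Sigma .$$
Taking formal adjoints in the identity $A=T+WA$ for the parameter $\bar z$ therefore gives $A(z)=T'+A(z)W'$, with $T'\in\Psi^0$ and $W'$ smoothing. Hence $WA=WT'+WAW'$. Both terms are smoothing, the second because $A$ is bounded on $H^{1/2}(\Sigma)$. ∎

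**Remark.** Theorem 4.1 of [BBZ] also records, as an intermediate step, the symbol $\alpha\cdot\eta/(2|\eta|)$ of the principal value Cauchy operator $\mathscr C$. By the Plemelj formula $\mathcal C=\frac12+i\mathscr C\nu$, this is assertion 2 of Lemma 2. We do not use it.

## 4. The Krein formula and the infinite mass limit

Now let $\Omega$ be bounded, put $\Omega_e=\mathbb R^3\setminus\overline\Omega$, and fix $m>0$. For $M>0$ consider the self-adjoint operator
$$L_M=D_m+M\beta1_{\Omega_e},\qquad \operatorname{dom}L_M=H^1(\mathbb R^3).$$

Let $R_i,E_i,A_i$ be the MIT resolvent, solution operator and Poincaré–Steklov map for $(\Omega,m)$. Let $R_e,E_e,A_e$ be those for $(\Omega_e,m+M)$. The outward normal of $\Omega_e$ is $-n$, so there $P_+$ and $P_-$ are exchanged and $D_\Sigma$ changes sign. The exterior operators exist for all $z\in\rho(L_M)$, because cut-off plane waves show that $\rho(L_M)\subset\rho(D_{m+M})$. Put
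$$R=R_i\oplus R_e,\qquad \mathcal Eg=E_ig\oplus E_eg,\qquad \Gamma(U_i\oplus U_e)=P_+u_i+P_-u_e .$$

The following is [BBZ, Theorem 6.1], with no largeness assumption on $M$. Theorem 6.2 there gives the resolvent formula for all $M$, but not the formula for the inverse.

**Theorem 3.** *Let $M>0$ and $z\in\rho(H_m)\cap\rho(L_M)$. Then $\Theta=I-A_i-A_e$ and $I-A_iA_e-A_eA_i$ are boundedly invertible on $H^{1/2}(\Sigma)$. With $\Xi=(I-A_iA_e-A_eA_i)^{-1}$,*
$$\Theta^{-1}=\Xi\,(I+A_i+A_e),\qquad (L_M-z)^{-1}=R+\mathcal E\,\Theta^{-1}\Gamma R .$$

**Proof.** On $H^1(\Omega)\oplus H^1(\Omega_e)$ define the jump $JU=B(u_e-u_i)$. It maps onto $H^{1/2}(\Sigma)$ and has kernel $H^1(\mathbb R^3)$. The definitions give
$$J\mathcal E=\Theta,\qquad JR=-\Gamma R .$$
The map $\mathcal E$ is a bijection from $H^{1/2}(\Sigma)$ onto the space $\mathcal N$ of piecewise $H^1$ solutions of $(L_M-z)U=0$ off $\Sigma$.

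The map $J:\mathcal N\to H^{1/2}(\Sigma)$ is injective because $z\in\rho(L_M)$. To see that it is onto, choose $V$ with the required jump and subtract $(L_M-z)^{-1}f$, where $f$ is $(L_M-z)V$ computed off $\Sigma$. So $\Theta$ is bijective, and hence boundedly invertible.

For any $f\in L^2(\mathbb R^3)$, the function $(L_M-z)^{-1}f-Rf$ lies in $\mathcal N$ and has jump $\Gamma Rf$. This proves the resolvent formula.

Finally, $I+A_i+A_e=B\Theta B$ is invertible. Since $A_i^2=A_e^2=0$, we have $(I+A_i+A_e)\Theta=I-A_iA_e-A_eA_i$. ∎

Proposition 6.2 of [BBZ] states that $(L_M-z)^{-1}-R_i\oplus0$ is $O(M^{-1})$ on $L^2(\mathbb R^3)$. That statement is false: Dumant [Du] showed that the sharp rate is $M^{-1/2}$. For upper bounds with this rate, see also [BCLS, BKMP]. The rate $M^{-1}$ does hold for both diagonal blocks, as we now show. For the interior block, [Du, Theorem 2.1] gives this rate as an operator from $H^1$ to $L^2$.

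**Theorem 4.** *Let $K\subset\rho(H_m)$ be compact. For large $M$ we have $K\subset\rho(L_M)$. Uniformly for $z\in K$, in operator norm on $L^2(\Omega)\oplus L^2(\Omega_e)$,*
$$(L_M-z)^{-1}-R_i\oplus0=\begin{pmatrix}O(M^{-1})&O(M^{-1/2})\\ O(M^{-1/2})&O(M^{-1})\end{pmatrix}.$$
*The exponent $1/2$ is sharp: for $f\in L^2(\Omega)$, extended by zero,*
$$2M\,\|(L_M-z)^{-1}f\|^2_{L^2(\Omega_e)}\longrightarrow\|R_if\|^2_{L^2(\Sigma)} .\tag{13}$$

**Proof.** Put $h=1/(m+M)$. We first take $z=0$. This point lies in $\rho(L_M)$, because $\operatorname{Re}\langle L_MU,\beta U\rangle\ge m\|U\|^2$.

*Boundary operators.* Write $O_d$ for a family that is bounded in the ordinary class $\Psi^d$ as $h\to0$. Since $h\langle h\xi\rangle^{-1}\le\langle\xi\rangle^{-1}$ for $h\le1$, every element of $\Psi_h^0$ is $O_0$. Theorem 1(b) gives $A_e=O_0$ and
$$A_e=-hG_hD_\Sigma P_++hO_0=hO_1 .\tag{14}$$

The operator $G_h$ is scalar and $O_0$, so $[G_h,A_i]=O_{-1}$. By Theorem 1(a) and $\tau^2=|\eta|^2$, the operator $A_iD_\Sigma P_++D_\Sigma P_+A_i$ has principal symbol $|\eta|I$. Therefore
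$$I-A_iA_e-A_eA_i=I+hG_h\sqrt{-\Delta_\Sigma}+hO_0 .$$
The middle term on the right is a nonnegative function of $\Delta_\Sigma$. A Neumann series now shows that, for small $h$, $\Xi$ is uniformly bounded on $L^2(\Sigma)$ and on $H^{\pm1/2}(\Sigma)$.

*Solution operators.* Applying (2) in $\Omega_e$ to $R_ef$ and to $E_eg$ gives, in $L^2$ norms,
$$\|R_e\|\le h,\qquad\|\Gamma R_e\|\le\sqrt{2h},\qquad 2h^{-1}\|E_eg\|^2=\|P_+g\|_\Sigma^2-\|A_eg\|_\Sigma^2 .\tag{15}$$
The map $\Gamma R_i:L^2(\Omega)\to H^{1/2}(\Sigma)$ is bounded. By (1), $\langle E_ig,f\rangle=\langle i\nu g,\Gamma R_if\rangle_\Sigma$. Hence $E_i:H^{-1/2}(\Sigma)\to L^2(\Omega)$ is bounded.

*The four blocks.* Since $\Xi$ commutes with $P_\pm$, Theorem 3 reads
$$\delta:=L_M^{-1}-R_i\oplus0=\begin{pmatrix}E_i\Xi A_e\Gamma R_i&E_i\Xi\,\Gamma R_e\\ E_e\Xi\,\Gamma R_i&R_e+E_e\Xi A_i\Gamma R_e\end{pmatrix}.$$
By (14), $A_e:H^{1/2}\to H^{-1/2}$ has norm $O(h)$. This bounds the upper left block. The other three bounds follow from (15).

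For (13), put $a=\Gamma R_if$ and $g=\Xi a$. The operators $A_e$ are uniformly bounded on $L^2$ and are $O(h)$ from $H^1$ to $L^2$, so they tend to $0$ strongly. Hence $g-a=\Xi A_iA_ea\to0$ and $A_eg\to0$ in $L^2(\Sigma)$. The last identity in (15) gives (13).

*General $z\in K$.* Keep $\delta$ as above, and let
$$F=I+z\big(R_i(z)\oplus0\big)=\big(I-z(R_i(0)\oplus0)\big)^{-1}.$$
This operator is block diagonal and uniformly bounded on $K$. Since $\|\delta\|=O(h^{1/2})$, the operator $I-zL_M^{-1}=(I-z\delta F)F^{-1}$ is invertible for large $M$. So $K\subset\rho(L_M)$, and
$$(L_M-z)^{-1}-R_i(z)\oplus0=F\delta F\,(I-z\delta F)^{-1}=F\delta F+O(h).$$
The block estimates follow. So does (13), because $F$ is the identity on $L^2(\Omega_e)$ and $R_i(0)Ff=R_i(z)f$ for $f\in L^2(\Omega)$. ∎
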